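\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathbb M}
\newcommand{\wU}{\widetilde U}
\newcommand{\hU}{\widehat U}
\newcommand{\wH}{\widetilde H}
\newcommand{\hH}{\widehat H}
\newcommand{\hS}{\widehat S}
\newcommand{\hM}{\widehat M}
\newcommand{\bM}{\overline M}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\ad}{ad}
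\newenvironment{stmt}[1]{\par\smallskip\noindent\textbf{#1.}\ \itshape}{\par\smallskip}

\begin{document}

\title[Annihilators of atypical Verma modules]{Annihilators of atypical Verma modules and the separation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the annihilation theorem of Duflo and the separation theorem of Kostant at the atypical weights of a basic classical Lie superalgebra. For $\gl(m|n)$ and $\osp(2|2n)$ we give explicit generators for the annihilator of every singly atypical Verma module for the distinguished Borel subalgebra, and for every singly atypical minimal primitive ideal. We deduce that the ideal generated by a singly atypical central character is an intersection of Verma module annihilators. Among the superalgebras with isotropic roots, we then show that the enveloping algebra with $S(\fh)^W$ adjoined is free over $S(\fh)^W$ exactly for $\gl(m|1)$ and $\osp(2|2n)$. These are also exactly the cases in which the ghost centre generates the common annihilator of the atypical Verma modules.
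\end{abstract}
\maketitle

\section{Introduction}

The enveloping algebra of a complex semisimple Lie algebra is free over its centre, by Kostant, and the annihilators of its Verma modules are centrally generated, by Duflo. For $\osp(1|2l)$ the first statement was proved by Musson \cite{M1}. Gorelik and Lanzmann \cite{GL} found that the second holds with the centre replaced by the centralizer of the even part of the enveloping algebra, now called the ghost centre. Lanzmann \cite{L} traced this to the quantum group of $\mathfrak o(2l+1)$ through the Zhang transformation.

When there are isotropic roots, Gorelik \cite{G2} proved the annihilation theorem at strongly typical weights. In type I she also proved a separation theorem, after inverting a central element which vanishes at all atypical weights. Neither statement extends as it stands: the enveloping algebra $U$ has no harmonic space over its centre \cite[4.5]{G1}, and in type I the annihilator of an atypical Verma module is never centrally generated \cite{G2}. This article is about what takes their place at atypical weights.

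Let $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ be $\gl(m|n)$ or $\osp(2|2n)$. Let $d$ be the grading element, $N=\dim\fg_1$, and $X^+$ the product of a basis of $\fg_1$. Take a singly atypical Verma module $M$ for the distinguished Borel subalgebra. Let $\chi$ be its central character and $c$ the value of its highest weight on $d$. We prove (Theorem \ref{annthm}) that
\[
\Ann M=\Bigl(\Ker\chi,\ \prod_{k=0}^{N}(d-c+k),\ X^+\Bigr),
\]
and that the minimal primitive ideal attached to the Weyl group orbit of the highest weight is
\[
\Bigl(\Ker\chi,\ \prod_{k=0}^{N-1}(d-c+k)\Bigr).
\]
No integrality, regularity or genericity is assumed. As a consequence, Duflo's theorem holds at $\chi$ in the following form: $U\Ker\chi$ is the intersection of the annihilators of all Verma modules with central character $\chi$ (Theorem \ref{central}). For $\gl(m|1)$ and $\osp(2|2n)$ these results cover all atypical weights.

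For the separation theorem we enlarge the centre. It has the same field of fractions as $S(\fh)^W$, so that one can form the algebra $\wU=U\cdot S(\fh)^W$. Theorem \ref{classification} says that, for any of the superalgebras with isotropic roots listed in \ref{notations}, the following are equivalent:
\begin{itemize}
\item $\wU$ is free over $S(\fh)^W$;
\item the common annihilator of the atypical Verma modules is generated by its intersection with the ghost centre;
\item $\fg$ is $\gl(m|1)$ or $\osp(2|2n)$.
\end{itemize}
Moreover, Theorem \ref{central} fails for every superalgebra of type II in this list, even with the ghost centre in place of the centre. We do not obtain generators in atypicality two or more, and we leave open whether Theorem \ref{central} holds for such central characters of $\gl(m|n)$.

The primitive ideals of $\mathfrak{sl}(2|1)$ were studied in \cite{ABP}. For their classification and inclusions in general see \cite{Le,CM,C}, and for generic atypical weights see \cite{P}. Our method descends from the perfect mates of \cite{G2}, where a single central character of $\fg_0$ detects all modules with a given strongly typical central character. Here we use one central character of $\fg_0$ for each Borel subalgebra, together with the theory of Bernstein and Gelfand \cite{BG}. The use of a finite range of eigenvalues of $d$, and of odd reflections as matrix factorizations, was suggested by the quiverized Clifford algebra of \cite{BLV}.

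Section \ref{secbackground} collects the results we quote. Section \ref{secalgebra} introduces $\wU$ and its reflexive hull. Section \ref{secborel} gives a criterion for two ideals to be equal. It is applied to annihilators in Section \ref{secann}, and Section \ref{secsep} derives the separation theorem. Section \ref{secfail} treats the remaining superalgebras.

\section{Background}\label{secbackground}

\subsection{Notations}\label{notations}
The ground field is $\C$, and $\fg$ is one of
\[
\gl(m|n)\ (m,n\ge1),\quad \osp(m|2n)\ (m\ge2,\ n\ge1),\quad D(2,1;a),\quad G(3),\quad F(4).
\]
We say that $\gl(m|n)$ and $\osp(2|2n)$ are of type I, and the others of type II. Ideals are two-sided. Modules and ideals are $\Z_2$-graded, and parity shifts are ignored. Let $U,U_0$ be the enveloping algebras of $\fg$ and of its even part $\fg_0$, with centres $Z,Z_0$.

Fix Cartan and Borel subalgebras $\fh\subset\fb_0\subset\fg_0$. All Borel subalgebras $\fb$ of $\fg$ contain $\fb_0$. Let $W$ be the Weyl group, $r=\dim\fh$, and $S=S(\fh)$ the algebra of polynomial functions on $\fh^*$. Write $\fm_\lambda$ for the maximal ideal of $S^W$ defined by $\lambda\in\fh^*$.

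A weight $\mu$ is \emph{dominant} if $\langle\mu,\beta^\vee\rangle\notin\Z_{<0}$ for all positive even roots $\beta$. Order $\C$ lexicographically by real and imaginary parts, and call $\mu$ \emph{positive} if all these numbers are $\ge0$. Every $W$-orbit contains exactly one positive weight. A weight is \emph{atypical} if it is orthogonal to an isotropic root. It is \emph{singly atypical} if moreover it is not orthogonal to two independent, mutually orthogonal isotropic roots. A \emph{very general} point of an irreducible variety is one outside a suitable countable union of proper closed subsets.

\subsection{Verma modules}\label{verma}
Let $\rho_0$ and $\rho_1(\fb)$ be the half sums of the even and of the odd roots of $\fb$. We write $M_\fb(\lambda)$ for the Verma module of highest weight $\lambda-\rho_0+\rho_1(\fb)$, and $L_\fb(\lambda)$ for its simple quotient. The $\fg_0$-modules $M_0(\mu)$, $L_0(\mu)$ have highest weight $\mu-\rho_0$, and $a\in Z_0$ acts on them by a scalar $a(\mu)$. By Duflo's theorem, $\Ann M_0(\mu)$ is centrally generated \cite[8.4.3]{D}. By Musson's theorem, every primitive ideal of $U$ annihilates a simple highest weight module \cite[Ch.~15]{M2}.

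Let $\MM_\fb$ be the universal Verma module. It is free over $S$, with fibre $M_\fb(\lambda)$ at $\lambda$. Likewise $\MM_0(\gamma)$ is the universal $\fg_0$-Verma module with fibre $M_0(\lambda+\gamma)$. Let $\Gamma$ be the multiset of the weights $\rho_1(\fb)-\sum_{\beta\in B}\beta$, where $B$ runs over the sets of odd roots of $\fb$. It is $W$-stable and independent of $\fb$. By the PBW theorem, $\MM_\fb$ has a $\fg_0$-filtration with quotients $\MM_0(\gamma)$, $\gamma\in\Gamma$. In particular the character of $M_\fb(\lambda)$ does not depend on $\fb$.

\subsection{The centre}\label{centre}
The Harish-Chandra map identifies $Z$ with the algebra of those $f\in S^W$ which are constant on $\lambda+\C\alpha$ whenever $\alpha$ is an isotropic root orthogonal to $\lambda$ \cite[Ch.~13]{M2}. We write $\chi_\lambda$ for evaluation at $\lambda$. Let $t$ be the product of the linear functions $(\,\cdot\,,\alpha)$ over the positive isotropic roots. It is $W$-invariant and square-free, and
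\[
K:=tS^W\subset Z.
\]
Hence for typical $\lambda$ the equality $\chi_\nu=\chi_\lambda$ forces $\nu\in W\lambda$.

Non-zero elements of $Z$ are not zero divisors, and $U$ acts faithfully on $\MM_\fb$ (see \cite{LM} and \cite[\S2]{G2}). If $\lambda$ is orthogonal to no odd root, then by \cite[1.1.1]{G2}
\begin{equation}\label{gorelik}
\Ann M_\fb(\lambda)=U\Ker\chi_\lambda .
\end{equation}
The ghost centre is the sum of $Z$ and of the space of even elements which commute with $\fg_0$ and anticommute with the odd part of $\fg$ \cite{G1}. So any of its elements acts on each of the two homogeneous components of $\MM_\fb$ by an element of $S$.

\subsection{Odd reflections}\label{odd}
Let $\alpha$ be a simple isotropic root of $\fb$, and let $\fb'$ be obtained by replacing $\alpha$ with $-\alpha$. Multiplying the generators by root vectors gives maps $\MM_{\fb'}\to\MM_\fb$ and $\MM_\fb\to\MM_{\fb'}$. Both composites are multiplication by $(\,\cdot\,,\alpha)$. One has
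\begin{equation}\label{oddrefl}
L_\fb(\nu)=L_{\fb'}(\nu)\ \text{ if }(\nu,\alpha)\ne0,\qquad
L_\fb(\nu)=L_{\fb'}(\nu+\alpha)\ \text{ if }(\nu,\alpha)=0 .
\end{equation}
If $\alpha$ is any isotropic root of $\fb$ and $(\nu,\alpha)=0$, then $L_\fb(\nu-\alpha)$ is a composition factor of $M_\fb(\nu)$; see \cite[Ch.~9]{M2} and \cite[3.5.2]{G3}.

\subsection{Parabolic induction}\label{parabolic}
Let $\fp=\fl\oplus\fu$ be a parabolic subalgebra with opposite nilradical $\fu^-$, and let $V$ be an $\fl$-module. The annihilator of $U\otimes_{U(\fp)}V$ is the largest ideal contained in $U\Ann_{U(\fp)}V$. So it depends only on $\Ann V$.

Let $L_\fp(V)$ be the quotient of $U\otimes_{U(\fp)}V$ by the largest submodule contained in $\fu^-U\otimes V$. Let $\pi:U\to U(\fl)$ be the projection along $\fu^-U+U\fu$. Then $u$ kills $L_\fp(V)$ if and only if $\pi(UuU)\subset\Ann V$. Therefore
\begin{equation}\label{monotone}
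\Ann V\subset\Ann V'\ \Longrightarrow\ \Ann L_\fp(V)\subset\Ann L_\fp(V').
\end{equation}
Apply this to the Levi subalgebra of an even simple root $\beta$ of $\fb$. A simple Verma module for this subalgebra has a centrally generated annihilator, so
\begin{equation}\label{rankone}
\langle\nu,\beta^\vee\rangle\notin\Z_{>0}\ \Longrightarrow\ \Ann L_\fb(\nu)\subset\Ann L_\fb(s_\beta\nu).
\end{equation}

\subsection{Harish-Chandra bimodules}\label{bimod}
Throughout, $E$ is a finite dimensional simple $\fg_0$-module. A Harish-Chandra bimodule is a finitely generated $U_0$-bimodule which is a sum of such modules under the adjoint action. We need the following form of the results of \cite{BG}.

\begin{stmt}{Lemma}
Let $\mu$ be dominant, $\hS$ the completion of $S$ at $\mu$, and $\hM=\MM_0(0)\otimes_S\hS$.
\begin{enumerate}
\item[(i)] Let $A$ be a quotient algebra of $U$, and $J$ an ideal of $A$ which kills $A\otimes_{U_0}\hM$. Then $Ja=0$ for some $a\in Z_0$ with $a(\mu)\ne0$.
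\item[(ii)] Let $\mu$ be regular, and let $Y\subset\Hom(M_0(\mu),M_0(\mu'))$ be a Harish-Chandra bimodule with $YM_0(\mu)=M_0(\mu')$. Then every $\fg_0$-map $E\otimes M_0(\mu)\to M_0(\mu')$ comes from $\Hom_{\fg_0}(E,Y)$.
\end{enumerate}
\end{stmt}

\begin{proof}
For a Harish-Chandra bimodule $X$ consider the natural map
\begin{equation}\label{BGmap}
\Hom_{\fg_0}(E,X)\otimes_{Z_0}\hS\longrightarrow
\Hom_{\fg_0,\hS}(\hM,\ E^*\otimes X\otimes_{U_0}\hM).
\end{equation}
On modules of this kind, $\Hom(\hM,-)$ amounts to taking the summand with the central character of $\mu$ and then one weight space, because $\mu$ is dominant. So it is exact, and both sides of \eqref{BGmap} are right exact in $X$.

For $X=E'\otimes U_0$ both sides are free $\hS$-modules of finite rank, the left one by Kostant's theorem. Modulo the maximal ideal the map is bijective, since $U_0/\Ann M_0(\mu)$ is the $\ad$-finite part of $\End M_0(\mu)$ (see \cite{BG} or \cite[Ch.~6, 7]{J}). Hence \eqref{BGmap} is bijective for all $X$.

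In (i), the map \eqref{BGmap} for $X=A$ kills the submodule $\Hom_{\fg_0}(E,J)\otimes\hS$, which is therefore zero. As $\hS$ is faithfully flat over the local ring of $Z_0$ at $\mu$, each element of $J$ is killed on the right by some $a$ with $a(\mu)\neq0$. It remains to note that $J$ is a finitely generated left module.

In (ii), regularity implies that the maximal ideal of $Z_0$ at $\mu$ generates that of $\hS$. The left side of \eqref{BGmap} for $X=Y$ is then $\Hom_{\fg_0}(E,Y)$. Now apply exactness to the surjection $Y\otimes_{U_0}\hM\to M_0(\mu')$.
\end{proof}

\section{The algebra $\wU$}\label{secalgebra}

\subsection{Definition}\label{defU}
Each $f\in S^W$ defines a central element $t^{-1}(tf)$ of $U[t^{-1}]$. Let $\wU$ be the subalgebra generated by $U$ and $S^W$. It acts faithfully on $\MM_\fb$, with $S^W$ acting by multiplication. One has $t\wU=KU\subset U$, and $U$ maps onto $\wU/\fm_\lambda\wU$ for every $\lambda$. Set
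\[
H_E=\Hom_{\fg_0}(E,U),\qquad \wH_E=\Hom_{\fg_0}(E,\wU),\qquad C=Z_0S^W\subset\wU .
\]
We let $Z_0$ and $C$ act by right multiplication. By Kostant's theorem, $H_E$ is free of finite rank over $Z_0$.

\subsection{}\label{finite}
\begin{stmt}{Lemma}
\begin{enumerate}
\item[(i)] $C$ is finite over $Z_0$ and over $S^W$. The $S^W$-module $\wH_E$ is finitely generated and torsion-free.
\item[(ii)] $S\otimes_{S^W}\wU$ acts faithfully on $\MM_\fb$.
\end{enumerate}
\end{stmt}

\begin{proof}
Over $\Fract S$ the filtration of \ref{verma} splits. Hence $C$ embeds in $\prod_{\gamma\in\Gamma}S$, with $a\in Z_0$ going to $(a(\,\cdot+\gamma))_\gamma$ and $S^W$ embedded diagonally. This product is finite over both subalgebras. Since $\wH_E=H_EC$ and $\wU$ acts faithfully on $\MM_\fb$, we get (i).

Suppose that an element of $S\otimes_{S^W}\wH_E$ acts by zero. Its value at $\lambda$ lies in $\wH_E/\fm_\lambda\wH_E$ and kills $M_\fb(\lambda)$. By \eqref{gorelik} this value is zero on a dense open set. The module is torsion-free, so the element is zero.
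\end{proof}

\subsection{The reflexive hull}\label{hull}
Let $\hU$ be the set of $u\in\wU\otimes_{S^W}\Fract S^W$ such that $u\fa\subset\wU$ for some ideal $\fa\subset S^W$ of height at least two. It is an algebra, and $\hH_E=\Hom_{\fg_0}(E,\hU)$ is the reflexive hull of $\wH_E$. Since $\MM_\fb$ is free over $S$, it is stable under $\hU$. Let $I\subset U$ be the intersection of the annihilators of the $M_\fb(\lambda)$, for all $\fb$ and all atypical $\lambda$.

\begin{stmt}{Lemma}
One has $t\hU\subset I$.
\end{stmt}

\begin{proof}
Clearly $t\hU$ kills the atypical Verma modules, so we must show that it lies in $U$. Take $u,\fa$ as above. By Lemma \ref{finite}, the ideal $\fa C\cap Z_0$ has height at least two. So it contains coprime non-zero elements $a,b$. The elements $tua$ and $tub$ lie in $U$, and $(tua)b=(tub)a$. As $U$ is free over $Z_0$, we get $tua=u'a$ with $u'\in U$. Finally $a$ is invertible in $C\otimes_{S^W}\Fract S^W$, because none of its components in $\prod_\gamma S$ is zero. Thus $tu=u'$.
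\end{proof}

\section{Borel subalgebras and singly atypical ideals}\label{secborel}

In Sections \ref{secborel}, \ref{secann} and \ref{secsep}, $\fg$ is of type I.

\subsection{Notations}\label{typeI}
Write $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$ and $N=\dim\fg_1$. Let $X^\pm$ be the product of a basis of $\fg_{\pm1}$. Let $M^\pm(\lambda)$, $L^\pm(\lambda)$ be the modules attached to $\fb^\pm=\fb_0\oplus\fg_{\pm1}$. The weights $\rho_1(\fb^\pm)$ are $W$-invariant. A \emph{chain} is a sequence of $N$ odd reflections leading from $\fb^+$ to $\fb^-$. It uses each root of $\fg_1$ once, and every $\fb$ lies on a chain.

For $\gl(m|n)$ put $x_i=(\,\cdot\,,\ep_i)$, $y_j=(\,\cdot\,,\delta_j)$ and
\[
s=\sum x_i,\qquad p(z)=\prod(z-x_i),\qquad q(z)=\prod(z-y_j).
\]
For $\osp(2|2n)$ the roots of $\fg_1$ are $\ep\pm\delta_j$. Put $y_j=(\,\cdot\,,\delta_j)$ and
\[
s=(\,\cdot\,,\ep),\qquad p(z)=z-s^2,\qquad q(z)=\prod(z-y_j^2).
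\]
The form is normalized so that the $\ep$'s have square $1$. Let $d\in\fh$ be defined by $\lambda(d)=s(\lambda)$; it acts on $\fg_i$ by $i$. Note that $d\in U$ and $s\in S^W$ are different elements of $\wU$.

In both cases $S^W$ is generated by $s$ and the coefficients of $p,q$. The coefficients of the expansion of $p/q$ at infinity lie in $Z$. Up to sign, $t$ is the resultant of $p$ and $q$. A weight is singly atypical if and only if the greatest common divisor of $p,q$ has degree one there.

\subsection{}\label{invariants}
For the rest of this section, $\lambda$ is singly atypical and $\fm=\Ker\chi_\lambda$.

\begin{stmt}{Lemma}
\begin{enumerate}
\item[(i)] $S^W/\fm S^W=\C[s]$. In particular, if $\chi_\nu=\chi_\lambda$ then $\nu$ is singly atypical, and $\nu\in W\lambda$ as soon as $\nu(d)=\lambda(d)$.
\item[(ii)] $t\notin\fm_\lambda^2$.
\item[(iii)] In the local ring $Z_\fm$, the ideal $\fm$ is generated by $K$ and $r-2$ further elements.
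\end{enumerate}
\end{stmt}

\begin{proof}
Let $p_0/q_0$ be the value of $p/q$ at $\lambda$, in lowest terms. Modulo $\fm$ one has $pq_0=qp_0$. Since $p_0,q_0$ are comaximal in $\C[z]$, it follows that $p=(z-k)p_0$ and $q=(z-k)q_0$ for an element $k$ of the quotient ring. Here $k$ is $s$ plus a constant, or $s^2$. So $s$ generates the quotient. It takes all values on the line $\lambda+\C\alpha$, where $\alpha$ is an odd root orthogonal to $\lambda$. This gives (i).

The common root of $p,q$ at $\lambda$ is a simple root of one of them; for $\osp(2|2n)$ take this one to be $p$. The derivative of the resultant with respect to the constant coefficient of the other is then non-zero. This gives (ii).

Restriction to an atypical hyperplane has kernel $K$. It identifies $Z/K$ with the centre for $\gl(m-1|n-1)$, respectively $\mathfrak{sp}(2n-2)$, since that centre is generated by the coefficients of the corresponding fraction $p/q$ (see \cite{St} for $\gl$). The ideal $\fm/K$ is typical. So the local ring at this ideal is that of a polynomial ring in $r-2$ variables, which gives (iii).
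\end{proof}

\subsection{}\label{IVT}
Put $c=\lambda(d)+N/2$. The eigenvalues of $d$ on any $M_\fb(\lambda)$ are $c,c-1,\dots,c-N$. Define
\[
F_\lambda=\prod_{k=0}^{N}(d-c+k),\qquad F'_\lambda=\prod_{k=0}^{N-1}(d-c+k),\qquad J_\lambda=U\fm+UF_\lambda U .
\]
These depend only on $W\lambda$. Let $\ell$ be the number of positive even roots.

\begin{stmt}{Lemma}
Let $L$ be a simple highest weight module killed by $J_\lambda$. Then $L=L_\fb(w\lambda)$ for some $\fb$ and some $w\in W$. If $L$ has Gelfand--Kirillov dimension $\ell$, one can take $\fb=\fb^+$ or $\fb=\fb^-$.
\end{stmt}

\begin{proof}
Write $L=L^+(\nu)=L^-(\nu')$. The numbers $\nu(d)+N/2$ and $\nu'(d)-N/2$ are eigenvalues of $d$ on $L$. So $\lambda(d)-\nu(d)$ and $\nu'(d)-\lambda(d)$ are non-negative integers. By \eqref{oddrefl}, each step of a chain raises the value on $d$ of the parameter of $L$ by $0$ or $1$. This value therefore passes through $\lambda(d)$, and Lemma \ref{invariants}(i) gives the first claim.

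For the second, it is enough to show that at most one step changes the parameter. The module $L_0(\nu+\rho_1(\fb^+))$ has dimension $\ell$, so it is a simple Verma module. Thus $\langle\nu,\beta^\vee\rangle\notin\Z_{>0}$ for all positive even roots $\beta$.

Suppose that the first two changes occur at the roots $\alpha$ and then $\alpha'$. Both are orthogonal to the singly atypical weight $\nu+\alpha$. Hence $(\alpha,\alpha')\neq0$, and $\beta=\alpha'-\alpha$ is an even root. It is positive, because $\alpha$ is simple in a Borel subalgebra which also contains the root $\alpha'$. Now $(\nu,\beta)=-(\alpha,\alpha')$ and $(\beta,\beta)=-2(\alpha,\alpha')$. So $\langle\nu,\beta^\vee\rangle=1$, a contradiction.
\end{proof}

\subsection{}\label{maximal}
\begin{stmt}{Proposition}
Let $\lambda$ be positive. Every proper ideal containing $J_\lambda$ annihilates $L_\fb(\lambda)$ for some $\fb$. Moreover $\Ann L^\pm(w\lambda)\subset\Ann L^\pm(\lambda)$ for all $w\in W$.
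\end{stmt}

\begin{proof}
The simple roots of $\fb_0$ are simple in $\fb^\pm$, so the last assertion follows from \eqref{rankone}.

By Musson's theorem and Lemma \ref{IVT}, the given ideal kills some $L_\fb(\nu)$ with $\nu\in W\lambda$. Choose $(\fb,\nu)$ so that the number of positive even roots $\beta$ with $\langle\nu,\beta^\vee\rangle<0$ is minimal. If $\nu\neq\lambda$, some simple root $\beta$ of $\fb_0$ is among them. We claim that $\beta$ can be made simple by odd reflections at roots not orthogonal to $\nu$. These do not change $\nu$, so \eqref{rankone} then contradicts minimality.

For $\gl(m|n)$ a Borel subalgebra is a shuffle of the $\ep$'s and the $\delta$'s. Say $\beta=\ep_i-\ep_{i+1}$, the other case being symmetric. The $\delta$'s between $\ep_i$ and $\ep_{i+1}$ can all be moved to the left of $\ep_i$, or all to the right of $\ep_{i+1}$. Suppose that both moves meet a root orthogonal to $\nu$. Then $x_i(\nu)$ and $x_{i+1}(\nu)$ are two distinct common roots of $p$ and $q$, which is impossible.

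For $\osp(2|2n)$, if $\beta$ is not simple then it is the sum of two odd simple roots. As $(\nu,\beta)\neq0$, one of them is not orthogonal to $\nu$. The reflection at that root makes $\beta$ simple.
\end{proof}

\subsection{}\label{criterion}
Let $\hS$ be the completion of $S$ at $\lambda$, and put
\[
\bM_\fb=\MM_\fb\otimes_S\hS/\fm_\lambda\hS .
\]
This is a finite self-extension of $M_\fb(\lambda)$. The element $d$ acts on it semisimply, and $J_\lambda$ kills it.

\begin{stmt}{Proposition}
Let $\lambda$ be positive, let $J_\lambda\subset J\subset J'$ be ideals, and put $Q=\{u\in U: J'u\subset J\}$. If $J'$ kills $\bM_\fb/J\bM_\fb$, then the ideal $Q$ does not kill $L_\fb(\lambda)$. If this hypothesis holds for every $\fb$, then $J'=J$.
\end{stmt}

\begin{proof}
The weight $2\rho_1(\fb)$ is that of a $\fb_0$-stable line in an exterior power of the odd part of $\fg$. Hence $\mu=\lambda+\rho_1(\fb)$ is positive, and so dominant. Put
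\[
P=(U/J)\otimes_{U_0}\MM_0(\rho_1(\fb))\otimes_S\hS ,
\]
and let $v$ be its canonical generator. We show that $P$ is a quotient of $\bM_\fb$.

The reduction of $P$ modulo the maximal ideal of $\hS$ lies in category $\mathcal O$. By Lemma \ref{IVT} and \ref{verma}, each of its weights is a weight of some $M_\fb(w\lambda)$. Suppose that $\mu-\rho_0+\beta$ is such a weight, for a root $\beta$ of $\fb$. Then $w\lambda-\lambda$ is a non-empty sum of roots of $\fb$. This is impossible, since $\lambda-w\lambda$ is a combination of positive even roots whose coefficients have non-negative real parts. The weight spaces of $P$ are finite over $\hS$. So, by Nakayama's lemma, all root vectors of $\fb$ kill $v$.

Thus $P$ is a quotient of $\MM_\fb\otimes_S\hS$. The element $F_\lambda$ acts on $v$ by $s-\lambda(d)$ times a unit. By Lemma \ref{invariants}(i), $\fm_\lambda$ kills $v$. Hence $P$ is a quotient of $\bM_\fb/J\bM_\fb$.

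If $J'$ kills this module, Lemma \ref{bimod}(i) gives $a\in Q\cap Z_0$ with $a(\mu)\neq0$. This element does not kill the highest weight vector of $L_\fb(\lambda)$. If this happens for all $\fb$, then $Q=U$ by Proposition \ref{maximal}.
\end{proof}

\section{The annihilation theorem}\label{secann}

We now embed the modules $\bM_\fb/J\bM_\fb$ of \ref{criterion} in modules whose annihilators are known. The weight $\lambda$ is still singly atypical.

\subsection{}\label{thick}
Write $\bM^\pm=\bM_{\fb^\pm}$. These modules are induced from $\fg_0\oplus\fg_{\pm1}$. Since $\rho_1(\fb^\pm)$ is $W$-invariant, $Z_0$ acts by scalars on the inducing modules. By Duflo's theorem, the inducing modules have the same annihilators as $M_0(\lambda+\rho_1(\fb^\pm))$. So \ref{parabolic} gives
\[
\Ann\bM^\pm=\Ann M^\pm(\lambda),
\]
and these ideals depend only on $W\lambda$.

\subsection{}\label{lattices}
By Lemma \ref{invariants}(ii), the local ring of $S^W$ at $\lambda$ has a regular system of parameters $t,t_1,\dots,t_{r-1}$. Put
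\[
V_\fb=\MM_\fb\otimes_S\hS/(t_1,\dots,t_{r-1}),\qquad V^\pm=V_{\fb^\pm},
\]
and let $v^\pm$ be the generator of $V^\pm$. Then $t$ acts injectively on $V_\fb$, and $V_\fb/tV_\fb=\bM_\fb$.

Fix a chain through $\fb$. Write $t=gh$, where $g$ collects the roots used before $\fb$ and $h$ those used after it. The maps of \ref{odd} are injective on the modules $V_\fb$. We regard those going along the chain as inclusions. Those going back are then multiplication by $g$ and by $h$, so that
\begin{equation}\label{inclusions}
V^+\subset V_\fb\subset V^-,\qquad gV_\fb\subset V^+,\qquad hV^-\subset V_\fb .
\end{equation}
Up to non-zero constants,
\begin{equation}\label{generators}
v^+=X^+v^-,\qquad tv^-=X^-v^+ .
\end{equation}
Since $g$ acts injectively on $V^-$, multiplication by $g$ gives embeddings
\begin{equation}\label{embeddings}
V_\fb/hV^+\hookrightarrow V^+/tV^+,\qquad V_\fb/hV^-\hookrightarrow V^+/tV^- .
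\end{equation}

\subsection{}\label{annthm}
\begin{stmt}{Theorem}
Let $\fg$ be $\gl(m|n)$ or $\osp(2|2n)$, and let $\lambda$ be singly atypical.
\begin{enumerate}
\item[(i)] $\Ann M^\pm(\lambda)$ is generated by $\Ker\chi_\lambda$, $F_\lambda$ and $X^\pm$.
\item[(ii)] $\Ann M^+(\lambda)\cap\Ann M^-(\lambda)$ is generated by $\Ker\chi_\lambda$ and $F_\lambda$.
\item[(iii)] If $-\lambda$ is dominant, then $\Ann L^+(\lambda)$ is generated by $\Ker\chi_\lambda$ and $F'_\lambda$. Every minimal primitive ideal with a singly atypical central character is of this form.
\end{enumerate}
\end{stmt}

\begin{proof}
Let $\fp=\fg_0\oplus\fg_1$ and $P_\lambda=\Ann L_\fp(M_0(\lambda+\rho_1(\fb^+)))$. By \eqref{monotone}, this ideal depends only on $W\lambda$ and is contained in $\Ann L^+(\lambda)$. The two are equal when $-\lambda$ is dominant, for then the inducing Verma module is simple. So (iii) reduces to showing that $\Ker\chi_\lambda$ and $F'_\lambda$ generate $P_\lambda$. All three statements now depend only on $W\lambda$, and we assume that $\lambda$ is positive.

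(i) By symmetry we treat the sign $+$. On $\bM^+$ the element $X^+$ kills all eigenspaces of $d$ except possibly the lowest one. That eigenspace is generated by $X^-v^+$ over $U_0\otimes\hS$. Now $X^+X^-v^+=tv^+$ by \eqref{generators}, and $\C X^+$ is $\ad\fg_0$-stable. So $X^+$ kills $\bM^+$.

Put $J=J_\lambda+UX^+U$ and $J'=\Ann\bM^+$. The vector $hv^-$ lies in $V_\fb$, and $X^+$ sends it to $hv^+$. Hence $\bM_\fb/J\bM_\fb$ is a quotient of $V_\fb/hV^+$. By \eqref{embeddings} it is killed by $J'$. Proposition \ref{criterion} gives $J=J'$.

(iii) The module $V^+/tV^-$ is the image of $\bM^+$ in $\bM^-$. This map is bijective on the highest eigenspaces of $d$. Every non-zero submodule of $\bM^-$ meets the highest eigenspace, because $\bM^-$ is free over $\Lambda\fg_1$. Hence $V^+/tV^-$ is obtained by applying $L_\fp$ to the module inducing $\bM^+$. By \ref{thick} and \eqref{monotone}, its annihilator is $P_\lambda$.

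By \eqref{generators}, $c-N$ is not an eigenvalue of $d$ on $V^+/tV^-$. So $P_\lambda$ contains $J=U\Ker\chi_\lambda+UF'_\lambda U$. The element $F'_\lambda$ acts on $hv^-$ by a non-zero constant. Hence $\bM_\fb/J\bM_\fb$ is a quotient of $V_\fb/hV^-$, which $P_\lambda$ kills by \eqref{embeddings}. Proposition \ref{criterion} gives $J=P_\lambda$.

(ii) Take $J=J_\lambda$ and $J'=\Ann(\bM^+\oplus\bM^-)$, and let $Q$ be as in Proposition \ref{criterion}. Then $Q$ kills neither $L^+(\lambda)$ nor $L^-(\lambda)$. By Lemma \ref{IVT} and the last part of Proposition \ref{maximal}, the module $\bM_\fb/Q\bM_\fb$ has Gelfand--Kirillov dimension less than $\ell$, for every $\fb$.

Choose a finite dimensional $\ad\fg_0$-stable space $E'$ with $J'=E'U_0$. As $J'Q\subset J_\lambda$, the $\fg_0$-module $J'\bM_\fb$ is a quotient of $E'\otimes(\bM_\fb/Q\bM_\fb)$. So its dimension is also less than $\ell$. But $\bM_\fb$ is free over the enveloping algebra of the negative nilradical of $\fg_0$, so its non-zero submodules have dimension $\ell$. Thus $J'\bM_\fb=0$ for all $\fb$, and $J'=J$.
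\end{proof}

\subsection{}
\emph{Remark.} Suppose that $\lambda$ is orthogonal to just one root $\alpha$ of $\fg_1$. By \ref{odd}, $M_\fb(\lambda)$ is isomorphic to $M^+(\lambda)$ if $\alpha$ is a root of $\fb$, and to $M^-(\lambda)$ otherwise. In that case (i) gives the annihilator for every Borel subalgebra.

\section{The separation theorem}\label{secsep}

\subsection{}\label{separation}
\begin{stmt}{Theorem}
Let $\fg$ be $\gl(m|n)$ or $\osp(2|2n)$.
\begin{enumerate}
\item[(i)] Let $\lambda$ be typical or singly atypical. Then $\fm_\lambda\wU$ is the annihilator in $\wU$ of $M^+(\lambda)\oplus M^-(\lambda)$, and each $\wH_E$ is free over $S^W$ locally at $\fm_\lambda$.
\item[(ii)] Let $\fg$ be $\gl(m|1)$ or $\osp(2|2n)$. There is an $\ad\fg_0$-stable subspace $\mathcal H\subset\wU$ such that multiplication $\mathcal H\otimes S^W\to\wU$ is bijective. Moreover $I=KU$.
\end{enumerate}
\end{stmt}

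\begin{proof}
The element $\prod_{k=0}^N(d-s-N/2+k)$ kills $\MM_\fb$, so it is zero in $\wU$. Therefore $F_\lambda\in\fm_\lambda\wU$. Since $U$ maps onto $\wU/\fm_\lambda\wU$, the first claim follows from Theorem \ref{annthm}(ii), or from \eqref{gorelik} if $\lambda$ is typical.

Lift a basis of $\wH_E/\fm_\lambda\wH_E$ to elements $u_1,\dots,u_k$ of $\wH_E$. They generate $\wH_E$ locally. Their actions on $M^+(\lambda)\oplus M^-(\lambda)$ are linearly independent. So some $k\times k$ minor of their matrix coefficients on $\MM_{\fb^+}\oplus\MM_{\fb^-}$ is non-zero, and they are independent over $S^W$.

In (ii), statement (i) applies to every weight. So $\wH_E$ is projective, hence free by the Quillen--Suslin theorem. A basis of each $\wH_E$ provides $\mathcal H$. An element of $I$ lies in $\fm_\lambda\wU$ for every atypical $\lambda$. As $t$ is square-free, it lies in $t\wU=KU$.
\end{proof}

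\subsection{}\label{central}
We now return from $\wU$ to $U$.

\begin{stmt}{Theorem}
Let $\fg$ be $\gl(m|n)$ or $\osp(2|2n)$, and let $\chi$ be the central character of a singly atypical weight. Then
\[
U\Ker\chi=\bigcap_{\lambda:\ \chi_\lambda=\chi}\bigl(\Ann M^+(\lambda)\cap\Ann M^-(\lambda)\bigr).
\]
\end{stmt}

\begin{proof}
Put $\fm=\Ker\chi$, $H=H_E$ and $\wH=\wH_E$. By Theorem \ref{separation}(i) and Lemma \ref{invariants}(i), $\wH/\fm\wH$ is projective over $\C[s]$. It follows that the right-hand side equals $U\cap\fm\wU$. So we must show that $H/\fm H\to\wH/\fm\wH$ is injective.

The algebra $Z_0Z\subset C$ is finite over $Z_0$. Localize at a maximal ideal of it containing $\fm$. Then $H$ has depth $r$, being free over $Z_0$. So does $\wH$, by Theorem \ref{separation}(i) and the finiteness of $C$ over $Z_0Z$. Hence $B=\wH/H$ has depth at least $r-1$.

Write $\fm=(K,z_1,\dots,z_{r-2})$ as in Lemma \ref{invariants}(iii). Since $K\wH=KH$, we have an exact sequence
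\[
0\to H/KH\to\wH/K\wH\to B\to0 .
\]
The module $B/(z_1,\dots,z_{r-2})B$ is a quotient of $\wH/\fm\wH$, so it has dimension at most one. Therefore $B$ is zero or Cohen--Macaulay of dimension $r-1$, and in the second case $z_1,\dots,z_{r-2}$ is a regular sequence on it. In either case the sequence stays exact modulo the $z_i$.
\end{proof}

\section{The remaining superalgebras}\label{secfail}

In this section we show that Theorem \ref{separation}(ii) fails for all other superalgebras of \ref{notations}. We find two vectors of a Verma module which generate different submodules, although they generate the same submodule at a very general point of every hypersurface through the highest weight. This will show that $\hU\ne\wU$.

\subsection{}\label{isolated}
Fix $\fb$ and drop it from the notation. Call $\gamma\in\Gamma$ \emph{isolated at} $\lambda$ if $\lambda+\gamma$ is dominant and regular, and is not conjugate to $\lambda+\gamma''$ for any other member $\gamma''$ of the multiset $\Gamma$. Then $M_0(\lambda+\gamma)$ is the summand of $M(\lambda)$ belonging to one central character of $\fg_0$. Let $v_\gamma$ be its highest weight vector. Exactly one composition factor of $M(\lambda)$ contains $L_0(\lambda+\gamma)$; call it $L[\lambda,\gamma]$.

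\begin{stmt}{Lemma}
Let $\gamma,\gamma'$ be isolated at $\lambda$. Then $Uv_\gamma=Uv_{\gamma'}$ if and only if $L[\lambda,\gamma]=L[\lambda,\gamma']$.
\end{stmt}

\begin{proof}
A submodule contains $v_\gamma$ if and only if $L[\lambda,\gamma]$ is one of its composition factors. This gives sufficiency. Conversely, both vectors have non-zero images in a simple quotient of $Uv_\gamma=Uv_{\gamma'}$.
\end{proof}

\subsection{}\label{examples}
\begin{stmt}{Lemma}
Let $\fg$ be isomorphic to neither $\gl(m|1)$ nor $\osp(2|2n)$. There are $\fb$, $\lambda$ and elements $\gamma,\gamma'$ isolated at $\lambda$ with the following properties.
\begin{enumerate}
\item[(a)] $L[\lambda,\gamma]\ne L[\lambda,\gamma']$.
\item[(b)] Let $\alpha$ be a positive isotropic root orthogonal to $\lambda$. Then $\rho_1-k\alpha\in\Gamma$ only for $k=0,1$. Moreover $\Gamma$ is disjoint from $\{\gamma+\alpha,\gamma'+\alpha\}$ or from $\{\gamma-\alpha,\gamma'-\alpha\}$.
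\item[(c)] If $\fg$ is of type II, there is exactly one such $\alpha$.
\end{enumerate}
\end{stmt}

\begin{proof}
We first treat three superalgebras, with their distinguished Borel subalgebras. In each case $\gamma=\rho_1-\alpha$ for an isotropic root $\alpha$ orthogonal to $\lambda$. So $L[\lambda,\gamma]=L(\lambda-\alpha)$ by \ref{odd}.

\emph{The case $\gl(2|2)$.} Let $\alpha=\ep_1-\delta_2$, and let $M(\lambda)$ have highest weight $\alpha$. The positive odd roots orthogonal to $\lambda$ are $\alpha$ and $\alpha'=\ep_2-\delta_1$. Put $\gamma'=\gamma-(\ep_1+\ep_2-\delta_1-\delta_2)$. The weight $\lambda+\rho_1$ takes the values $(2,2)$ on the two simple coroots. Subtracting one odd root gives each of $(1,1),(1,3),(3,1),(3,3)$ once, and so does subtracting three. The number of subtracted roots is $W$-invariant, and both $\gamma,\gamma'$ give $(1,1)$. So they are isolated.

The module $L(\lambda-\alpha)$ is trivial, while $\lambda+\gamma'-\rho_0\neq0$. This gives (a). None of $2\alpha$, $2\alpha'$, $\alpha-\alpha'$, $3\ep_1+\ep_2-\delta_1-3\delta_2$ is a sum of distinct positive odd roots, nor is any higher multiple of $\alpha$ or $\alpha'$. This gives (b): the weights $\gamma-\alpha$, $\gamma'-\alpha$, $\gamma+\alpha'$, $\gamma'+\alpha'$ lie outside $\Gamma$.

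\emph{The case $\osp(3|2)$.} The positive odd roots are $\delta$ and $\delta\pm\ep$. Let $\alpha=\delta+\ep$, $\lambda=\frac32\alpha$ and $\gamma'=\gamma-\delta$. In the basis $(\delta,\ep)$, the multiset $\lambda+\Gamma$ consists of
\[
(3,\tfrac32),\quad (2,k),\quad (1,k),\quad (0,\tfrac32),\qquad k=\tfrac12,\tfrac32,\tfrac52 .
\]
These are distinct and lie in the closed dominant chamber. One has $\lambda+\gamma=(2,\frac12)$ and $\lambda+\gamma'=(1,\frac12)=\rho_0$, so both are isolated. The module $L(\lambda-\alpha)$ is the natural one, which contains no trivial $\fg_0$-module. This gives (a). The list gives (b), with $\gamma-\alpha,\gamma'-\alpha\notin\Gamma$.

\emph{The case $D(2,1;a)$.} The positive roots are $2\ep_i$ and $\ep_1\pm\ep_2\pm\ep_3$. The multiset $\Gamma$ consists of the fourteen roots and of $0$ twice. Let
\[
\alpha=(1,1,1),\qquad\lambda=2\alpha,\qquad\gamma=(1,-1,-1),\qquad\gamma'=(-1,-1,-1).
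\]
All of $\lambda+\Gamma$ lies in the closed dominant chamber. The weights $\lambda+\gamma=(3,1,1)$ and $\lambda+\gamma'=\rho_0$ are regular, so $\gamma,\gamma'$ are isolated. The module $L(\lambda-\alpha)$ is the adjoint one, which contains no trivial $\fg_0$-module. This gives (a). Again (b) holds, with $\gamma-\alpha,\gamma'-\alpha\notin\Gamma$. In this case and the previous one, $\alpha$ is orthogonal to no other positive isotropic root, which gives (c).

\emph{The general case.} There is a Levi subalgebra $\fl\supset\fh$ with one of these three root systems. Its roots are those of $\fg$ in the span $T$ of the following vectors.
\[
\begin{array}{lll}
\fg & \text{vectors spanning }T & \text{root system of }\fl\\ \hline
\gl(m|n),\ m,n\ge2 & \ep_1,\ep_2,\delta_1,\delta_2 & \gl(2|2)\\
\osp(2m+1|2n),\ G(3) & \ep_1,\delta_1 & \osp(3|2)\\
\osp(2m|2n),\ m\ge2 & \ep_1,\ep_2,\delta_1 & D(2,1;1)\\
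F(4) & \ep_1+\ep_2,\ \ep_3,\ \delta_1 & D(2,1;2)
\end{array}
\]
Choose $\xi\in\fh$, real on the roots and vanishing exactly on those of $\fl$. Let $\fu$ be the sum of its positive eigenspaces. Let $\fb$ be the sum of $\fu$ and the distinguished Borel subalgebra of $\fl$; after conjugation it contains $\fb_0$. Mark the data found above with a subscript $\fl$, and put
\[
\lambda=\lambda_\fl+\zeta,\qquad\gamma=\gamma_\fl+\rho_1(\fu),\qquad\gamma'=\gamma'_\fl+\rho_1(\fu),
\]
where $\zeta\in T^\perp$ is very general. The members of $\Gamma$ with the largest value on $\xi$ form $\Gamma_\fl+\rho_1(\fu)$. No root outside $\fl$ is orthogonal to $\lambda$. So (b) and (c) carry over.

No even root outside $\fl$ is integral on $\lambda+\gamma$, so this weight is dominant and regular. If $w(\lambda+\gamma'')=\lambda+\gamma$, then $w$ fixes $T^\perp$ pointwise. Hence $w$ lies in the Weyl group of $\fl$, and $\gamma''(\xi)=\gamma(\xi)$. Thus $\gamma$ is isolated, and likewise $\gamma'$.

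Finally, $\zeta-\rho_0(\fu)+\rho_1(\fu)$ is a character of $\fl$. The highest eigenspace of $\xi$ in $L(\lambda-\alpha)$ is the trivial, natural or adjoint $\fl$-module twisted by this character. Taking this eigenspace is exact, so (a) carries over too.
\end{proof}

\subsection{}\label{hypersurface}
From now on the data are those of Lemma \ref{examples}.

\begin{stmt}{Lemma}
Let $D\subset\fh^*$ be an irreducible hypersurface through $\lambda$, and let $\nu\in D$ be very general. Then $\gamma,\gamma'$ are isolated at $\nu$, and $L[\nu,\gamma]=L[\nu,\gamma']$.
\end{stmt}

\begin{proof}
Being isolated is a countable conjunction of open conditions, which hold at $\lambda$. So they hold at $\nu$.

Suppose first that $D$ is not an atypical hyperplane. Then $\nu$ is typical and $L[\nu,\gamma]=L(w\nu)$ for some $w$. So $L_0(\nu+\gamma)$ occurs in some $M_0(w\nu+\gamma'')$. Dominance gives $w\nu+\gamma''=\nu+\gamma$. Isolation then gives $w^{-1}\gamma''=\gamma$, and regularity gives $w=1$. The same applies to $\gamma'$.

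Now let $D=\alpha^\perp$. Then all $\fg_0$-Verma modules occurring in $M(\nu)$ and $M(\nu\pm\alpha)$ are simple. A composition factor $L(\nu+\eta)$ of $M(\nu)$ therefore has $\rho_1+\eta\in\Gamma$. The Casimir element gives $2(\nu,\eta)+(\eta,\eta)=0$, so $\eta\in\C\alpha$. By (b), the only factors are $L(\nu)$ and $L(\nu-\alpha)$.

If $L[\nu,\gamma]=L(\nu-\alpha)$, then $\gamma+\alpha\in\Gamma$. If $L[\nu,\gamma]=L(\nu)$, then $\gamma-\alpha\in\Gamma$, because $L(\nu)$ occurs in $M(\nu+\alpha)$. The same holds for $\gamma'$, and (b) excludes the same alternative for both.
\end{proof}

\subsection{}\label{merge}
Let $R$ be the local ring of $S$ at $\lambda$, with maximal ideal $\fn$, and put $M_R=\MM\otimes_SR$. Some element of $Z_0$ separates $\lambda+\gamma$ from the other members of $\lambda+\Gamma$. A polynomial $e$ in this element, with coefficients in $R$, projects $M_R$ onto a summand $\MM_0(\gamma)\otimes_SR$. Let $v$ be the generator of this summand. Define $e',v'$ similarly for $\gamma'$. By Lemma \ref{finite}(ii), we may regard $R\hU=R\otimes_{S^W}\hU$ as an algebra of operators on $M_R$. It contains $e$ and $e'$.

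\begin{stmt}{Proposition}
One has $v\in R\hU v'$ and $v'\in R\hU v$.
\end{stmt}

\begin{proof}
By symmetry we prove the first. Let $E$ have extremal weight $\gamma'-\gamma$. The $R$-module $e'(R\otimes\hH_E)e$ is a direct summand of a reflexive module. It embeds in $\Hom_{\fg_0,R}(E\otimes eM_R,e'M_R)$, whose rank is $\dim E_{\gamma'-\gamma}=1$. Since $R$ is factorial, it is generated by one element $y$. Likewise $e(R\otimes\hH_{E^*})e'$ is generated by one element $y'$.

For dual bases $(b_i),(b_i^*)$ of $E,E^*$, the element $\sum y'(b_i^*)y(b_i)$ acts on $eM_R$ by some $f\in R$. Thus $fv\in R\hU v'$, and it is enough to show that $f$ is a unit.

If not, $f$ vanishes on an irreducible hypersurface $D$ through $\lambda$. Take $\nu\in D$ very general. We may assume that $e,e',y,y'$ are defined at $\nu$. As $H_E$ is finite over $Z_0$, we may also assume that every element of $e'H_Ee$ is $y$ times a function regular at $\nu$, and similarly for $y'$.

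Put $\mu=\nu+\gamma$ and $\mu'=\nu+\gamma'$. By Lemmas \ref{isolated} and \ref{hypersurface}, the image of $e'Ue$ in $\End M(\nu)$ maps $M_0(\mu)$ onto $M_0(\mu')$. The weights $\mu,\mu'$ are regular and dominant, with integral difference. By the translation principle \cite{J}, the summand of $E\otimes M_0(\mu)$ with the central character of $\mu'$ is $M_0(\mu')$, and symmetrically for $E^*\otimes M_0(\mu')$. Lemma \ref{bimod}(ii) now shows that $y(\nu)\ne0$, and in the same way $y'(\nu)\neq0$.

The number $f(\nu)$ is the composite
\[
M_0(\mu)\longrightarrow E^*\otimes M_0(\mu')\longrightarrow M_0(\mu)
\]
of the maps given by $y(\nu)$ and $y'(\nu)$. Being non-zero, the first is an isomorphism onto the summand $M_0(\mu)$, and the second is an isomorphism on that summand. So $f(\nu)\neq0$, a contradiction.
\end{proof}

\subsection{}\label{classification}
\begin{stmt}{Theorem}
For $\fg$ as in \ref{notations}, the following are equivalent.
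\begin{enumerate}
\item[(i)] $\wU$ is free over $S^W$.
\item[(ii)] $I$ is generated by its intersection with the ghost centre.
\item[(iii)] $I$ is generated by its intersection with $Z$.
\item[(iv)] $\fg$ is isomorphic to $\gl(m|1)$ or $\osp(2|2n)$.
\end{enumerate}
If $\fg$ is of type II, there is moreover a singly atypical central character $\chi$ such that the common annihilator of the Verma modules with central character $\chi$ is not generated by its intersection with the ghost centre.
\end{stmt}

\begin{proof}
By Theorem \ref{separation}, (iv) implies the other conditions, and (iii) clearly implies (ii). Assume that (iv) fails. By Lemmas \ref{isolated} and \ref{examples}(a), after exchanging $\gamma$ and $\gamma'$ if necessary,
\begin{equation}\label{notin}
v'\notin RUv .
\end{equation}
If (i) held, we would have $\hU=\wU$, so $R\hU v=RUv$. This contradicts Proposition \ref{merge}.

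By that proposition and Lemma \ref{hull}, $tv'\in RIv$. An element of the ghost centre lying in $I$ acts on each homogeneous component of $M_R$ by a multiple of $t$. So (ii) would give $RIv\subset tRUv$, contradicting \eqref{notin}.

Finally let $\fg$ be of type II and $\chi=\chi_\lambda$. The common annihilator in question contains $I$. Its elements in the ghost centre act on the homogeneous components of $M_R$ by elements of $\fn$. If they generated it, we would have $tv'\in\fn RUv$.

Apply $e'$ and project to the weight space $Rv'$. Both operations preserve $RUv$, and $RUv\cap Rv'\subset\fn v'$ by \eqref{notin}. We obtain $t\in\fn^2$. This contradicts Lemma \ref{examples}(c).
\end{proof}

\begin{thebibliography}{BLV}

\bibitem[ABP]{ABP} D.~Arnal, H.~Benamor, G.~Pinczon, The structure of $sl(2,1)$-supersymmetry: irreducible representations and primitive ideals, Pacific J. Math. 165 (1994), 17--49.

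\bibitem[BG]{BG} J.~Bernstein, S.~Gelfand, Tensor products of finite and infinite dimensional representations of semisimple Lie algebras, Compositio Math. 41 (1980), 245--285.

\bibitem[BLV]{BLV} R.-O.~Buchweitz, G.~Leuschke, M.~Van den Bergh, Non-commutative desingularization of determinantal varieties I, Invent. Math. 182 (2010), 47--115.

\bibitem[C]{C} K.~Coulembier, The primitive spectrum of basic classical Lie superalgebras, arXiv:1510.00787.

\bibitem[CM]{CM} K.~Coulembier, I.~M.~Musson, The primitive spectrum for $\gl(m|n)$, arXiv:1409.2532.

\bibitem[D]{D} J.~Dixmier, Alg\`ebres enveloppantes, Gauthier-Villars, 1974.

\bibitem[G1]{G1} M.~Gorelik, On the ghost centre of Lie superalgebras, Ann. Inst. Fourier 50 (2000), 1745--1764.

\bibitem[G2]{G2} M.~Gorelik, Annihilation theorem and separation theorem for basic classical Lie superalgebras, J. Amer. Math. Soc. 15 (2002), 113--165.

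\bibitem[G3]{G3} M.~Gorelik, Irreducibility of Verma modules for symmetrizable Kac--Moody superalgebras, arXiv:2610.06109.

\bibitem[GL]{GL} M.~Gorelik, E.~Lanzmann, The minimal primitive spectrum of the enveloping algebra of the Lie superalgebra $\osp(1,2l)$, Adv. Math. 154 (2000), 333--366.

\bibitem[J]{J} J.~C.~Jantzen, Einh\"ullende Algebren halbeinfacher Lie-Algebren, Springer, 1983.

\bibitem[L]{L} E.~Lanzmann, The Zhang transformation and $\mathcal U_q(\osp(1,2l))$-Verma modules annihilators, arXiv preprint, November 1999.

\bibitem[Le]{Le} E.~S.~Letzter, A bijection of primitive spectra for classical Lie superalgebras of type I, J. London Math. Soc. 53 (1996), 39--49.

\bibitem[LM]{LM} E.~S.~Letzter, I.~M.~Musson, Complete sets of representations of classical Lie superalgebras, Lett. Math. Phys. 31 (1994), 247--253.

\bibitem[M1]{M1} I.~M.~Musson, On the center of the enveloping algebra of a classical simple Lie superalgebra, J. Algebra 193 (1997), 75--101.

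\bibitem[M2]{M2} I.~M.~Musson, Lie superalgebras and enveloping algebras, Graduate Studies in Mathematics 131, Amer. Math. Soc., 2012.

\bibitem[P]{P} I.~Penkov, Generic representations of classical Lie superalgebras and their localization, Monatsh. Math. 118 (1994), 267--313.

\bibitem[St]{St} J.~R.~Stembridge, A characterization of supersymmetric polynomials, J. Algebra 95 (1985), 439--444.

\end{thebibliography}

\end{document}
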